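\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering,textwidth=15.24cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\numberwithin{equation}{section}

\title{Existence, non-uniqueness and almost sure uniqueness\\
for a coarsening model with local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

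\begin{document}
\maketitle

\begin{abstract}
We study the infinite system
$\dot x_j=x_{j-1}^{-\beta}-2x_j^{-\beta}+x_{j+1}^{-\beta}$ with deletion of
particles of size zero. Helmers, Niethammer and Vel\'azquez proved existence
under a uniform density condition and non-uniqueness for
$\beta\ge\beta_*\approx0.71$. We show that uniqueness fails for every
$\beta>0$, even for data arbitrarily close to a constant. We prove global
existence for all data that do not tend to zero at either end of the lattice,
and we show that bounded data need not have a bounded solution. Finally, for
stationary random data with finite mean and finite entropy per site, the
solution is almost surely unique.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In many descriptions of coarsening, from sand ripples to droplets on a
dewetting film, mass moves only between adjacent objects and flows from the
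smaller to the larger. Helmers, Niethammer and Vel\'azquez \cite{HNV} began
the rigorous study of a simple infinite system of this kind. The sizes
$x_j$, $j\in\bbZ$, evolve by
\begin{equation}\label{eq:intro}
  \dot x_j=x_{j-1}^{-\beta}-2x_j^{-\beta}+x_{j+1}^{-\beta},\qquad \beta>0,
\end{equation}
and when a particle reaches size zero its two neighbors become adjacent.

There are two main theorems in \cite{HNV}. The first
\cite[Theorem~3.9]{HNV} provides a global solution, bounded on bounded time
intervals, for positive bounded data $a$ such that
\begin{equation}\label{eq:density}
  \inf_{k\in\bbZ}\ \frac1L\sum_{j=k+1}^{k+L}a_j>0\qquad\text{for some }L.
\end{equation}
The second \cite[Theorem~4.1]{HNV} gives such data with two different
solutions, provided that
\[
  \beta\ge\beta_*=\frac{\ln4-\ln3}{\ln3-\ln2}.
\]
The restriction comes from a phase plane argument, and the authors expected
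that it could be removed or weakened. Later, Eichenberg \cite{Eich} used the
time-reversed equation to construct solutions that coarsen at the rate
predicted by scaling and start arbitrarily close to a constant. For the related
model with a linear flux, Lazar and Pemantle \cite{LP} showed that the Poisson
law is invariant up to rescaling. We know of no later improvement of the two
theorems of \cite{HNV}.

These theorems leave out the data of most interest for the statistics of
coarsening. Independent sizes that are uniformly distributed in $(0,1)$, as in
the simulations of \cite{HNV}, violate \eqref{eq:density} almost surely. (In
particular a positive mean size does not imply \eqref{eq:density}, contrary to
a remark in \cite[Section~3]{HNV}.) It was also not known whether
non-uniqueness affects random data. We prove the following for every $\beta>0$.

\begin{enumerate}
\item A global solution exists as soon as $a_j$ does not tend to zero as
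  $j\to+\infty$ or as $j\to-\infty$ (Theorem~\ref{thm:existence}). No density
  condition and no upper bound are needed. It is necessary to leave the class of
  bounded solutions: for independent uniform sizes, almost surely every solution
  is unbounded at every positive time (Theorem~\ref{thm:unbounded}).
\item For every $\eps>0$ there are data with $\sup_j|a_j-1|\le\eps$ that have a
  continuum of bounded global solutions (Theorem~\ref{thm:nonunique}). In
  contrast, the solution is unique if $a_j\to1$ as $|j|\to\infty$.
\item If $a$ is a stationary random sequence with finite mean and finite
  entropy per site, then almost surely there is exactly one solution
  (Theorem~\ref{thm:unique}). No growth condition is imposed on competing
  solutions. This covers independent, identically distributed sizes with
  finite mean and a bounded density.
\end{enumerate}

The existence proof rests on the observation that $\limsup_{j\to\pm\infty}x_j(t)$
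cannot decrease. For non-uniqueness we keep the mechanism found in \cite{HNV}:
two adjacent particles that vanish simultaneously amplify a perturbation, and
an infinite chain of such pairs brings a perturbation in from infinity. We
replace the matched asymptotics of \cite{HNV} by a positivity argument that
works for all $\beta$. The unperturbed chain and the almost constant data are
built backwards in time, which is the method of \cite{Eich}.

The almost sure result follows a strategy that is classical for infinite
Hamiltonian systems \cite{Lanford,LLL}, where Liouville's theorem excludes bad
configurations and an iteration over nested boxes gains a factorial. The
dynamics considered here is singular and loses a dimension at each vanishing.
The new ingredient is a system of coordinates in which a vanished particle
records its vanishing time. In these coordinates the flow expands volume, and
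the rate of expansion controls the amplification of perturbations.

We do not settle existence for positive data that tend to zero at an end of the
lattice, nor uniqueness for random data with a singular law.

Section~\ref{sec:setup} fixes the notion of solution and collects basic tools.
The three results above are proved in Sections~\ref{sec:existence},
\ref{sec:nonunique} and~\ref{sec:unique}, respectively.

\section{Setup and basic estimates}\label{sec:setup}

Throughout, $\alpha=1/(\beta+1)$, so that $\alpha\beta=1-\alpha$. Positive
constants $C,c$ depend only on $\beta$ unless we say otherwise, and
$\|\cdot\|$ is the supremum norm.

\subsection{Notion of solution}

We keep vanished particles in the configuration, as in \cite{HNV}. For
$x\in[0,\infty)^\bbZ$ the particle $j$ is \emph{living} if $x_j>0$. Its
\emph{neighbors} $\sigma_-(j)<j<\sigma_+(j)$ are the nearest living particles,
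with $\sigma_\pm(j)=\pm\infty$ if there is none. Put $u_j=x_j^{-\beta}$ for
living particles, and $u_j=0$ for all other $j\in\bbZ\cup\{\pm\infty\}$. The
equation is
\begin{equation}\label{eq:main}
  \dot x_j=\big(u_{\sigma_-(j)}-2u_j+u_{\sigma_+(j)}\big)\chi_{\{x_j>0\}}.
\end{equation}

\begin{definition}
A \emph{solution} on a time interval is a family of nonnegative, locally
absolutely continuous functions $x_j$ such that each $u_j$ is locally
integrable, \eqref{eq:main} holds almost everywhere, and a particle of size zero
keeps size zero. It is \emph{global} if the interval is $[0,\infty)$, and
\emph{bounded} if $\|x(t)\|$ is locally bounded in $t$.
\end{definition}

Definition~2.1 of \cite{HNV} requires $x(t)\in\ell^\infty$, which we do not. It
does not require that vanishing be permanent, but this is automatic at a site
with living particles on both sides \cite[Lemma~2.2]{HNV}.

Let $\tau_j\in[0,\infty]$ be the vanishing time of particle $j$, and set
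\[
  z_j(t)=\tfrac\alpha2\,x_j(t)^{\beta+1}\quad\text{for }t\le\tau_j,
  \qquad z_j(t)=\tau_j-t\quad\text{for }t\ge\tau_j .
\]
Both before and after $\tau_j$ we have
\begin{equation}\label{eq:z}
  \dot z_j=-1+\tfrac12x_j^\beta\big(u_{\sigma_-(j)}+u_{\sigma_+(j)}\big)\ge-1 .
\end{equation}
This contains the half-life estimate of \cite{HNV},
\begin{equation}\label{eq:halflife}
  x_j(s)\ge d\quad\Longrightarrow\quad
  x_j\ge d/2\ \text{ on }\ [s,s+\tfrac\alpha4d^{\beta+1}].
\end{equation}
The \emph{inputs} of a finite interval $I\subset\bbZ$ are
$f_-=u_{\sigma_-(\min I)}$ and $f_+=u_{\sigma_+(\max I)}$. Summing
\eqref{eq:main}, we see that the mass $M=\sum_{j\in I}x_j$ satisfies
\begin{equation}\label{eq:mass}
  \dot M\le f_-+f_+-2M^{-\beta}\qquad\text{while }M>0 .
\end{equation}
Finally, if $x$ is a solution and $h>0$, then so is $h^{-\alpha}x(h\,\cdot)$.

\subsection{Compactness and a simple uniqueness criterion}

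The next two lemmas are local versions of results in \cite[Section~3]{HNV}.

\begin{lemma}\label{lem:lower}
Let $I$ be an interval of $m$ sites whose inputs are at most $F$ on $[0,T]$.
There is $c=c(\beta,m,F)>0$ such that
\[
  x_j(t)\ge c\,\min\{1,\min(\tau_j,T)-t\}^\alpha
  \qquad\text{for } j\in I,\ 0\le t<\min(\tau_j,T).
\]
\end{lemma}

\begin{proof}
Choose $K>1$ with $(K/2)^{-\beta}\le\frac12m^{-\beta}$ and
$\frac\alpha4K^{\beta+1}\ge m^{\beta+1}$. By the pigeonhole principle there is
$r=K^ix_j(t)$, $0\le i<m$, such that no particle of $I$ has size in $(r,Kr]$ at
time $t$. If $2F>(mr)^{-\beta}$, then $x_j(t)\ge c$. Otherwise let $B\subset I$
be the maximal interval containing $j$ on which $x_k(t)\le r$. By
\eqref{eq:halflife}, each input of $B$ is at most $\frac12(mr)^{-\beta}$ from
time $t$ to time $\min(T,t+(mr)^{\beta+1})$. The mass of $B$ is at most $mr$ at
time $t$, and by \eqref{eq:mass} it decreases with speed at least
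$(mr)^{-\beta}$ until it is zero. Hence
$\min(\tau_j,T)-t\le(mr)^{\beta+1}\le(mK^mx_j(t))^{\beta+1}$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $x^n$ be solutions on $[0,T]$ whose data converge coordinatewise. Suppose
that at each end of $\bbZ$ either all $x^n$ are zero beyond a fixed site, or
infinitely many sites $k$ satisfy $\liminf_n\min_{[0,T]}x_k^n>0$. Then a
subsequence converges, uniformly in each coordinate, to a solution $x$, and
$\min(\tau_j^n,T)\to\min(\tau_j,T)$ for all $j$.
\end{lemma}

\begin{proof}
Put $t_j^n=\min(\tau_j^n,T)$. For large $n$, a given site $j$ lies in a fixed
interval with bounded inputs, and its neighbors range over a fixed finite set.
Lemma~\ref{lem:lower} gives $u_j^n(t)\le C_j(1+|t_j^n-t|^{\alpha-1})$. Thus
$u_j^n$ and $\dot x_j^n$ are bounded in $L^q(0,T)$ for some $q>1$. Along a
subsequence, $x_j^n\to x_j$ uniformly and $t_j^n\to t_j$ for all $j$. By
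Lemma~\ref{lem:lower} we have $x_j>0$ on $[0,t_j)$, and clearly $x_j=0$ on
$(t_j,T]$. At any time different from all the $t_k$, a given particle is
therefore living in $x^n$ for large $n$ exactly if it is living in $x$. So the
right hand sides of \eqref{eq:main} converge almost everywhere, and hence in $L^1$.
\end{proof}

\begin{lemma}\label{lem:easyunique}
Let $x$ be a solution such that, at each time, the sizes of the living
particles are bounded away from zero. Then no other solution has the same data.
\end{lemma}

\begin{proof}
Suppose a solution $y$ agrees with $x$ up to time $s$. By \eqref{eq:halflife},
the particles living at time $s$ stay above a positive constant in both
solutions for a short time. During this time the velocities are bounded, so
$\|x-y\|$ is finite, and the right hand side of \eqref{eq:main} is Lipschitz in
this norm. By Gronwall's inequality the solutions agree beyond $s$.
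\end{proof}

Finite systems have global solutions, obtained by restarting the ordinary
differential equation at each vanishing time \cite[Lemma~3.7]{HNV}. Their mass
does not increase. By the last two lemmas they define a continuous semiflow on
$[0,\infty)^n$.

\subsection{Backward solutions}

In reversed time the equation is parabolic and particles may be inserted at
will. This was exploited in \cite{Eich}; we include a proof of the special case
that we need.

\begin{lemma}\label{lem:backward}
Let $\xi\ge0$ be bounded, and suppose that among any three consecutive entries
one is at least $d>0$. Then there is a solution on $(-\infty,0]$, continuous in
$\ell^\infty$, with $x(0)=\xi$ and
\[
  c(\beta,d)\min(1,|t|)^\alpha\le x_j(t)\le\|\xi\|\qquad\text{for all }j .
\]
The map $\xi\mapsto x$ can be chosen to preserve order and to commute with
translations and reflections of $\bbZ$.
\end{lemma}

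\begin{proof}
In the time $s=-t$ we have to solve
$X_j'=2X_j^{-\beta}-X_{j-1}^{-\beta}-X_{j+1}^{-\beta}$. On bounded sequences
with positive infimum, the right hand side is locally Lipschitz and increasing
in $X_{j\pm1}$, so the comparison principle holds. Comparison with constants
gives a global solution with data $\xi+\eps$, $\eps>0$.

Mark the sites with $\xi_j\ge d$. As long as all marked particles are at least
$d/2$, the smallest size $Y$ in a run of one or two unmarked sites satisfies
$Y'\ge Y^{-\beta}-2(d/2)^{-\beta}$. Hence $Y\ge(s/2)^\alpha$ for small $s$, and
so a marked particle loses at most $C(\beta,d)s^\alpha$. Both bounds therefore
persist up to a time $s_0(\beta,d)>0$. After that time we compare with a
constant. As $\eps\downarrow0$ the solutions decrease, and by dominated
convergence their limit has the stated properties.
\end{proof}

To \emph{insert} some empty sites at a time $t$ will mean to apply this lemma,
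backwards from $t$, to the sequence formed by these sites and the living
particles. All other sites remain empty.

\section{Existence of solutions without a density condition}\label{sec:existence}

\begin{assumption}\label{ass}
The data $a\in[0,\infty)^\bbZ$ satisfy $\limsup_{j\to+\infty}a_j>0$ and
$\limsup_{j\to-\infty}a_j>0$. The upper limits may be infinite.
\end{assumption}

By the Poincar\'e recurrence theorem, every stationary sequence of positive
random variables satisfies this assumption almost surely.

\begin{theorem}[Global existence]\label{thm:existence}
Under Assumption~\ref{ass} there is a global solution with data $a$, and every
solution on $[0,T]$ with these data extends to a global one. Moreover, any
sequence of global solutions whose data converge coordinatewise to $a$ has a
subsequence that converges to a global solution, locally uniformly in each
coordinate, with convergence of all vanishing times in $[0,\infty]$.
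\end{theorem}

\subsection{Persistence of large particles}

A large particle can shrink only if one of its neighbors is larger still. This
leads to the following monotonicity.

\begin{lemma}\label{lem:limsup}
For every solution, $\limsup_{j\to+\infty}x_j(t)$ and
$\limsup_{j\to-\infty}x_j(t)$ are nondecreasing in $t$.
\end{lemma}

\begin{proof}
By symmetry we consider $j\to+\infty$. Fix $d_0>0$, put
$v=2(d_0/4)^{-\beta}$, and let $0<h\le d_0/(4v)$. A particle of size at least
$d_0/2$ loses at most $vh$ within time $h$.

Let $d\in[d_0/2,d_0]$, and suppose that infinitely many $j>0$ satisfy
$x_j(s)\ge d$. Take three of them, $j'<j<j''$. During $[s,s+h]$ both neighbors
of $j$ lie in $[j',j'']$. If at some moment a neighbor has size at least $d+vh$,
then this particle has size at least $d$ at time $s+h$. Otherwise
\[
  \dot x_j\ge2(d+vh)^{-\beta}-2(d-vh)^{-\beta}\ge-C_0h
  \qquad\text{on }[s,s+h],
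\]
with $C_0=C_0(\beta,d_0)$. Since $j'$ can be arbitrarily large, infinitely many
$k>0$ satisfy $x_k(s+h)\ge d-C_0h^2$.

Now let $s<t$ and $0<d_0<\limsup_jx_j(s)$. For large $n$ we apply this step $n$
times with $h=(t-s)/n$ and obtain $\limsup_jx_j(t)\ge d_0-C_0(t-s)^2/n$. Let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We begin with the last assertion. Choose $d>0$ smaller than both upper limits
and put $t_0=\frac\alpha4d^{\beta+1}$. If $a_k>d$, then $x_k^n\ge d/2$ on
$[0,t_0]$ for large $n$. Lemma~\ref{lem:compact} gives a subsequence converging
to a solution $x$ on $[0,t_0]$. By Lemma~\ref{lem:limsup}, both upper limits of
$x(t_0)$ again exceed $d$. We can thus repeat the argument with the same $t_0$
and take a diagonal sequence.

Existence follows by applying this to the finite systems with data
$a_j\chi_{\{|j|\le n\}}$. A solution on $[0,T]$ can be continued because $x(T)$
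satisfies Assumption~\ref{ass}, by Lemma~\ref{lem:limsup}.
\end{proof}

\subsection{Instantaneous loss of boundedness}

A heuristic argument in \cite[Section~3]{HNV} suggests that for small $\beta$
some bounded data have no bounded solution. We prove this for all $\beta$ and
for typical data.

\begin{theorem}\label{thm:unbounded}
Let the $a_j$ be independent and uniformly distributed in $(0,1)$. Almost
surely, every solution with data $a$ satisfies $\|x(t)\|=\infty$ for all $t>0$.
\end{theorem}

\begin{proof}
Fix $M\ge1$ and $0<t_0\le\alpha/4$, and let $h=t_0/n$ with $n$ large. At time
$t_0$ let $x_0=M+1$, let the sites $1,\dots,n$ be empty, and let all other
particles have size $1/2$. Going backwards, insert the site $j$ at time $jh$ for
$j=n,\dots,1$. This gives a solution on $[0,t_0]$ whose data $\xi$ have positive
infimum. By Lemma~\ref{lem:easyunique} it is the only solution with these data.

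By \eqref{eq:z} we have $z_j(0)\le z_j(t_0)+t_0$, and so $\xi_j<1$ for $j\ne0$.
During $((j-1)h,jh)$ the right neighbor of $0$ is $j$, and $z_j\le h$, so that
$u_j\ge ch^{\alpha-1}$. If $\xi_0\ge1$, then $x_0\ge1/2$ on $[0,t_0]$ and
therefore $M+1\ge t_0(ch^{\alpha-1}-2^{\beta+1})$. This is false for large $n$.
Hence $\xi\in(0,1)^\bbZ$.

By uniqueness and Theorem~\ref{thm:existence}, $\xi$ has a neighborhood in the
product topology such that every global solution starting there satisfies
$x_0(t_0)\ge M$. Almost surely some translate of $a$ lies in this neighborhood,
and this holds simultaneously for all integers $M$ and all rational $t_0$. So
every solution is unbounded at all small rational times. By \eqref{eq:z} it is
then unbounded at all positive times.
\end{proof}

\section{Non-uniqueness}\label{sec:nonunique}

\begin{theorem}\label{thm:nonunique}
Let $\beta>0$.
\begin{enumerate}
\item There are positive bounded data satisfying \eqref{eq:density} that have a
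  continuum of bounded global solutions, any two of which differ at all small
  positive times.
\item For every $\eps>0$ there are data with $\|a-1\|\le\eps$ that have a
  continuum of bounded global solutions.
\end{enumerate}
\end{theorem}

\begin{remark}
The perturbation in the second part cannot decay. Suppose that $a_j\to1$ as
$|j|\to\infty$. On a time interval of length $c$, all distant particles are
bounded below and have bounded velocity. By Fatou's lemma,
$e(t)=\limsup_{|j|\to\infty}|x_j(t)-1|$ satisfies $e(t)\le C\int_0^te$ there,
so $e=0$. By iteration $e=0$ for all times, and Lemma~\ref{lem:easyunique} gives
uniqueness.
\end{remark}

\subsection{Overview of the proof}

As in \cite{HNV}, large particles at the sites $3k$ are separated by pairs
$\Pi_k=\{3k+1,3k+2\}$ of small ones. We construct a reference solution $\bar x$
in which both particles of $\Pi_k$ vanish at the time
\[
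  T_k=16^{-k},\qquad k\ge k_0 .
\]
Here $k_0$ is large, and we put $T_*=2T_{k_0}$. If a perturbation makes one
particle of $\Pi_k$ vanish first, then the mass of the pair is shared unevenly
between the two adjacent large particles. This imbalance in turn perturbs
$\Pi_{k-1}$.

The difference of two solutions, multiplied by alternating signs, solves a
linear system with nonnegative coefficients. We use this to show that the
perturbation of a pair grows until it is comparable to the size of the pair.
From then on the order of vanishing is decided, and an exact mass balance
gives the new imbalance. We never need to compare the perturbed vanishing times
with $T_k$, which is the step of \cite{HNV} that requires $\beta\ge\beta_*$.

We will use the following fact. If two adjacent living particles $x_1,x_2$ have
outer neighbors $x_0,x_3\ge1$, then
$\dot x_1-\dot x_2=3(u_2-u_1)+u_0-u_3$, and so
\begin{equation}\label{eq:gap}
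  \ddt|x_1-x_2|\ge-1 .
\end{equation}

\subsection{The reference solution}

\begin{lemma}\label{lem:reference}
For large $k_0$ there is a solution $\bar x$ on $[0,T_*]$ with the following
properties. We have $|\bar x_{3k}-3|\le CT_*^\alpha$ for all $k\in\bbZ$. The
pairs $\Pi_k$ with $k<k_0$ are empty. For $k\ge k_0$, $j\in\Pi_k$ and $t\le T_k$,
\begin{equation}\label{eq:ref}
  \tfrac14(T_k-t)\le\bar z_j(t)\le\tfrac12(T_k-t),\qquad
  |\bar x_{3k+1}(t)-\bar x_{3k+2}(t)|\le T_k-t .
\end{equation}
In particular $\frac12(T_k-t)^\alpha\le\bar x_j(t)\le C(T_k-t)^\alpha$.
\end{lemma}

\begin{proof}
Start at time $T_*$ with $\bar x_{3k}=3$ and all pairs empty. Going backwards,
insert $\Pi_k$ at time $T_k$ for $k=k_0,k_0+1,\dots$. This defines a solution on
$(0,T_*]$ that is continuous in $\ell^\infty$.

Consider an interval $[t,T_*]$ on which all $\bar x_{3k}\ge1$. By \eqref{eq:z},
the larger particle of a pair has $\dot z\ge-\frac12$, which gives the upper
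bound for $\bar z_j$. The smaller one then has
$\dot z\le-\frac12+\frac12\bar x_j^\beta\le-\frac14$, which gives the lower
bound. The last inequality in \eqref{eq:ref} follows from \eqref{eq:gap}. By the
lower bound, the integral of each $\bar u_j$ over $[t,T_*]$ is at most
$CT_*^\alpha$, so $|\bar x_{3k}-3|\le CT_*^\alpha$. For large $k_0$ a continuity
argument shows that all these estimates hold on $(0,T_*]$. They also show that
$\bar x$ extends to a solution on $[0,T_*]$.
\end{proof}

\subsection{The amplification step}

Let $e_j$ be the unit sequence at the site $j$. We say that a solution $x$ has a
\emph{dipole of strength $\delta>0$ at $k$} if there is a time $s\in[T_k,2T_k]$
at which $x$ and $\bar x$ have the same living particles and, for one choice of
the sign,
\[
  \|x(s)-\bar x(s)\mp\delta(e_{3k}-e_{3k+3})\|\le\delta T_k^2 .
\]
We also set
\[
  \delta_k(x)=\tfrac16\,(x_{3k+1}+x_{3k+2})
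  \big(\min\{\tau_{3k+1},\tau_{3k+2},T_*\}\big).
\]

\begin{proposition}\label{pro:amplify}
There is $\Lambda=\Lambda(\beta)\ge2$ such that the following holds for large
$k_0$ and all $k\ge k_0$. If a solution $x$, defined up to time $T_*$, has a
dipole of strength $\delta\le T_{k+1}^\Lambda$ at $k+1$, then it has a dipole of
strength $\delta_k(x)$ at $k$, and $\delta_k(x)\ge\delta/T_k$.
\end{proposition}

\begin{proof}
Write $\tau=T_k$, and let $s\le\tau/8$ be the time of the given dipole. Number
the particles living at time $s$ consecutively, in such a way that the sites
$3k,3k+1,3k+2,3k+3,3k+6$ become $0,1,2,3,4$. Taking the sign of the given
dipole, define
\[
  E_j=\pm(-1)^{j+1}(x_j-\bar x_j),\qquad\text{so that}\qquad
  \|E(s)-\delta(e_3+e_4)\|\le\delta\tau^2 .
\]
By \eqref{eq:ref}, the small particles other than $1,2$ have $z_j(s)\ge3\tau$ in
both solutions. On $[s,2\tau]$ they therefore have $z_j\ge\tau$, while the large
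particles have size at least $1$. As long as the particles $1,2$ are living in
both solutions, the mean value theorem gives
\begin{equation}\label{eq:E}
  \dot E_j=b_{j-1}E_{j-1}+2b_jE_j+b_{j+1}E_{j+1},
\end{equation}
where $b_j$ lies between $\beta x_j^{-\beta-1}$ and $\beta\bar x_j^{-\beta-1}$.
Thus $0<b_j\le C/\tau$ for $j\ne1,2$, and $b_0,b_3\le\beta$.

\emph{Step 1: A stopping time.}
Let $t_*$ be the first time in $[s,\tau)$ at which
\[
  \max(|E_1|,|E_2|)=\tfrac14(\tau-t)^\alpha ,
\]
with $t_*=\tau$ if there is none, and put $h=\tau-t_*$. Before $t_*$ we have
$\frac12\bar x_p\le x_p\le\frac32\bar x_p$ for $p=1,2$. Hence there is
$\kappa=\kappa(\beta)\in(0,1-\alpha]$ with
\begin{equation}\label{eq:b}
  \frac{\kappa}{\tau-t}\le b_p\le\frac{C}{\tau-t},\qquad p=1,2 .
\end{equation}
Gronwall's inequality gives $\|E(t)\|\le2\delta(\tau/(\tau-t))^K$ before $t_*$,
with $K=K(\beta)$. It follows that $h^{\alpha+K}\le8\delta\le8\tau^\Lambda$. We
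fix $\Lambda$ so large that this implies
\begin{equation}\label{eq:hsmall}
  (h/\tau)^\kappa\le\tau^4 .
\end{equation}
In particular $t_*>\tau/2$.

\emph{Step 2: The perturbation enters the pair.}
On $[s,\tau/2]$ all coefficients in \eqref{eq:E} are at most $C/\tau$. So
$\|E\|\le C\delta$, and consequently $b_3\ge c$. Regard \eqref{eq:E} as a linear
system, and let $E'$ be its solution with $E'(s)=\delta(e_3+e_4)$. Then
$\|E-E'\|\le C\delta\tau^2$. Since the coefficients are positive, we find in turn
\[
  E'\ge0,\qquad E_3'\ge\delta,\qquad E_2'\ge c\delta(t-s),\qquad
  E_1'\ge c\delta(t-s)^2/\tau .
\]
For small $\tau$ this yields
\begin{equation}\label{eq:half}
  E_p(\tau/2)\ge c_1\delta\tau\quad(p=1,2),\qquad
  E_j(\tau/2)\ge-C\delta\tau^2\quad\text{for all }j,
\end{equation}
with $c_1=c_1(\beta)>0$.

\emph{Step 3: Growth.}
Consider an interval $[\tau/2,t]\subset[\tau/2,t_*)$ on which
$E_1,E_2\ge\frac12c_1\delta\tau$. There the components $E_j$, $j\ne1,2$, solve a
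linear system with nonnegative coefficients of size at most $C/\tau$ and the
nonnegative source $b_1E_1e_0+b_2E_2e_3$. By Duhamel's formula and
\eqref{eq:half},
\begin{equation}\label{eq:others}
  -C\delta\tau^2\le E_j(t)\le C\delta+C\int_{\tau/2}^t(b_1E_1+b_2E_2),
  \qquad j\ne1,2 .
\end{equation}
Since $b_pE_p\ge c\delta$, we obtain for small $\tau$ that
\begin{equation}\label{eq:growth}
  \dot E_p\ge2b_pE_p-C\delta\tau^2\ge b_pE_p,\qquad p=1,2 .
\end{equation}
So $E_1$ and $E_2$ increase, and \eqref{eq:others}, \eqref{eq:growth} hold on all
of $[\tau/2,t_*)$. In particular $E_p$ does not tend to zero, which means that
$h>0$. By \eqref{eq:b} and \eqref{eq:growth} the function $(\tau-t)^\kappa E_p$
is nondecreasing. Hence
\[
  E_p(t)\le\tfrac14h^\alpha\Big(\frac{h}{\tau-t}\Big)^\kappa
  \qquad\text{on }[\tau/2,t_*].
\]
On this interval \eqref{eq:others} and \eqref{eq:growth} also give
$\|E\|\le C(\delta+E_1+E_2)$. We evaluate the last display at $\tau/2$, and we
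integrate it. With \eqref{eq:half} and \eqref{eq:hsmall} we get
\begin{equation}\label{eq:errors}
  \delta\le Ch^\alpha\tau^3,\qquad
  \frac1\tau\int_s^{t_*}\|E\|\dd t\le C\delta+Ch^\alpha(h/\tau)^\kappa
  \le Ch^\alpha\tau^3 .
\end{equation}

\emph{Step 4: The pair vanishes.}
At time $t_*$ we have $x_1+x_2\le Ch^\alpha$. By \eqref{eq:mass}, both particles
have vanished at a time $s'=t_*+Ch$, which we may take in $[\tau,2\tau]$. At time
$s'$ the two solutions have the same living particles. Moreover, by
\eqref{eq:ref},
\[
  \pm(x_1-x_2)(t_*)=E_1(t_*)+E_2(t_*)\pm(\bar x_1-\bar x_2)(t_*)
  \ge\tfrac14h^\alpha-h .
\]
By \eqref{eq:gap} this quantity decreases by at most $Ch$ before the first
vanishing. So particle $2$ vanishes first if the sign is $+$, and particle $1$
if it is $-$. At that moment the other one has size
\begin{equation}\label{eq:r}
  r=6\delta_k(x)\ge\tfrac18h^\alpha .
\end{equation}

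\emph{Step 5: Mass balance.}
We use the identity behind \cite[Lemma~4.20]{HNV}. Let $\nu\in\{0,1,2\}$ be the
number of living particles in the pair. Put
\[
  (Q_0,Q_3)=
  \begin{cases}
    \big(x_0+\frac23x_1+\frac13x_2,\ x_3+\frac13x_1+\frac23x_2\big)
      &\text{if }\nu=2,\\[2pt]
    \big(x_0+\frac12(x_1+x_2),\ x_3+\frac12(x_1+x_2)\big)&\text{if }\nu\le1,
  \end{cases}
\]
and $Q_j=x_j$ for $j\notin\{0,1,2,3\}$. Between vanishing times,
\[
  \dot Q_0=u_{-1}-u_0+\frac{u_3-u_0}{\nu+1},\qquad
  \dot Q_3=u_4-u_3+\frac{u_0-u_3}{\nu+1}.
\]
Thus $u_1$ and $u_2$ do not occur in any $\dot Q_j$. The only jump of $Q$ is at
the first vanishing, and it equals $\mp\frac r6(e_0-e_3)$. The corresponding
function $\bar Q$ has no jump. On $[s,t_*]$ the derivative of $Q-\bar Q$ is
bounded by $C\|E\|/\tau$, and on $[t_*,s']$ it is bounded by $C\tau^{\alpha-1}$.
At time $s'$ we have $Q-\bar Q=x-\bar x$. Therefore
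\[
  \big\|x(s')-\bar x(s')\pm\tfrac r6(e_0-e_3)\big\|
  \le C\delta+\frac C\tau\int_s^{t_*}\|E\|\dd t+Ch^\alpha(h/\tau)^{1-\alpha}
  \le Cr\tau^3 ,
\]
by \eqref{eq:errors}, \eqref{eq:hsmall} and \eqref{eq:r}. We also have
$\delta\le Cr\tau^3$. For small $\tau$ these two bounds prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:nonunique}}

Put $\rho_k=T_k^\Lambda$, and take $k_0$ so large that also
$T_{k_0}<16^{-\Lambda}$. Then $\rho_{k+1}/T_k>\rho_k$ for $k\ge k_0$. For $N>k_0$
and $0\le\lambda\le\rho_N$, let $x^{N,\lambda}$ be a solution on $[T_N,\infty)$ with
\[
  x^{N,\lambda}(T_N)=\bar x(T_N)+\lambda(e_{3N}-e_{3N+3}).
\]
Up to time $T_*$ its large particles are at least $1$, and it has only finitely
many others. By Lemmas~\ref{lem:compact} and~\ref{lem:easyunique}, the functions
$\lambda\mapsto\delta_k(x^{N,\lambda})$, $k_0\le k<N$, are continuous and vanish
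at $\lambda=0$.

We claim that for $k=N,N-1,\dots,k_0$ there is $\lambda_k>0$ such that, for
$0<\lambda\le\lambda_k$, the solution $x^{N,\lambda}$ has a dipole at $k$ of
strength at most $\rho_k$, with equality for $\lambda=\lambda_k$. For $k=N$ take
$\lambda_N=\rho_N$. Suppose the claim holds for $k+1$. By
Proposition~\ref{pro:amplify} there is a dipole of strength
$\delta_k(x^{N,\lambda})$ at $k$ for $0<\lambda\le\lambda_{k+1}$, and this
strength exceeds $\rho_k$ for $\lambda=\lambda_{k+1}$. We let $\lambda_k$ be the
smallest $\lambda$ at which it equals $\rho_k$. This proves the claim.

Now fix any $\delta\in(0,\rho_{k_0}]$. For each $N$ there is
$\lambda\in(0,\lambda_{k_0}]$ with $\delta_{k_0}(x^{N,\lambda})=\delta$, and in
this solution $\Pi_{k_0}$ has vanished by time $T_*$. As $N\to\infty$, the data of
the shifted solutions $x^{N,\lambda}(T_N+\cdot)$ converge coordinatewise to
$\bar x(0)$. Theorem~\ref{thm:existence} gives a solution $x^\delta$ with
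\[
  x^\delta(0)=\bar x(0),\qquad\delta_{k_0}(x^\delta)=\delta .
\]
These solutions are pairwise different on $[0,T_*]$. They are bounded on this
interval, because their large particles are at least $1$ and
Lemma~\ref{lem:lower} bounds $\int_0^{T_*}u_j$ uniformly in $j$. At time $T_*$ the
living particles satisfy \eqref{eq:density}. So we may choose the continuation
beyond $T_*$ to be bounded, by the existence theorem of \cite{HNV} quoted in the
introduction.

By \eqref{eq:mass}, the pair $\Pi_k$ of $x^\delta$ has vanished by time $CT_k$. If
two of the solutions agree at a time $t\in(0,T_{k_0}/4)$, then they agree on
$[t,T_*]$ by Lemma~\ref{lem:easyunique}. Both particles of $\Pi_{k_0}$ are still
living at time $t$, so the two solutions have the same $\delta$. Deleting the
initially empty sites, we obtain the first part of the theorem.

For the second part, insert all empty sites of $\bar x(0)$ at time $0$, and call
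the resulting backward solution $x$. The configuration $\bar x(0)$ lies between
the $3$-periodic sequences $(3-\eta,0,0)$ and $(3+\eta,\eta,\eta)$, where
$\eta=CT_*^\alpha$. By Lemma~\ref{lem:backward}, $x$ lies between their backward
solutions. By symmetry these have the form $(A,B,B)$, where $A+2B$ is constant and
$B'=B^{-\beta}-A^{-\beta}$ in reversed time. They therefore converge to the
constants $1-\eta/3$ and $1+\eta$. Hence $\|x(-S)-1\|\le2\eta$ for some $S>0$,
and $2\eta\le\eps$ if $k_0$ is large. Following $x$ on $[-S,0]$ and then any of
the $x^\delta$, we get a continuum of bounded solutions with data $x(-S)$. \qed

\section{Almost sure uniqueness}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $\beta>0$, and let $a=(a_j)_{j\in\bbZ}$ be a stationary sequence of positive
random variables with $\bbE a_0<\infty$. Suppose that $(a_1,\dots,a_n)$ has a
Lebesgue density $p_n$ for each $n$, and that
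\begin{equation}\label{eq:entropy}
  \sup_{n\ge1}\ \frac1n\int p_n\ln^+p_n<\infty .
\end{equation}
Then almost surely there is exactly one global solution with data $a$.
\end{theorem}

\begin{remark}
For independent sizes, \eqref{eq:entropy} just says $\int p_1\ln^+p_1<\infty$. By
Theorem~\ref{thm:existence}, uniqueness also holds on every bounded time
interval, and the solution is the limit of any sequence of global solutions whose
data converge coordinatewise to $a$. In particular it is the limit of the
truncated systems. It is thus a measurable function of $a$ that commutes with
translations.
\end{remark}

\subsection{Overview of the proof}

Section~\ref{sec:nonunique} shows that we have to control how often nearby
particles vanish almost simultaneously. For a global solution we put
\[
  w_j=\frac{u_{\sigma_-(j)}+u_{\sigma_+(j)}}{x_j}\quad\text{if }x_j>0,
  \qquad w_j=0\quad\text{otherwise}.
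\]
For $0<\tau_j<\infty$, let $\gamma_j$ be the infimum of $1$ and the numbers
$|k-j|^4|\tau_k-\tau_j|$ with $k\ne j$ and $\tau_k>0$. Define
\[
  R_j(T)=\int_0^Tw_j\dd t+\chi_{\{0<\tau_j<T\}}\ln\frac1{\gamma_j}.
\]
We first construct a stationary solution with $\bbE R_0(T)<\infty$, using that
$\beta\sum_jw_j$ is the divergence of the vector field \eqref{eq:z}. We then show
that the $R_j$ control the logarithm of the factor by which a block of particles
amplifies a perturbation. A perturbation that crosses $M$ blocks is amplified by
$\exp(o(M\ln M))$ in total, whereas the $M$ integrations in time reduce it by a
power of $M!$.

\subsection{Expansion of volume}

Consider a finite system of $n$ particles, with data $z(0)\in(0,\infty)^n$. For
fixed $S>0$ put
\[
  \theta_j=S+z_j(S),\qquad W=\sum_{j=1}^n\int_0^Sw_j\dd t .
\]
Then $\theta_j\ge z_j(0)>0$, and $\theta_j=\tau_j$ if $\tau_j\le S$.

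\begin{lemma}\label{lem:volume}
For every lower semicontinuous $\Phi\colon(0,\infty)^n\to(0,\infty]$,
\[
  \int_{(0,\infty)^n}\Phi(\theta)\,e^{\beta W}\dd z(0)\le\int_{(0,\infty)^n}\Phi .
\]
\end{lemma}

\begin{proof}
We avoid the singularities by deleting particles slightly early. Let $h=S/L$
with $L$ an integer, and define a map $\mathcal S\colon\bbR^n\to\bbR^n$ as
follows. Given $z$, let $J=\{j:z_j>2h\}$. The particles in $J$ evolve for the time
$h$ by \eqref{eq:main}, with all other sites treated as empty. The remaining
coordinates are decreased by $h$.

By \eqref{eq:z}, after this step $z_j>h$ holds exactly for $j\in J$. So $J$ can be
read off from $\mathcal Sz$, and $\mathcal S$ is injective. For fixed $J$, the
map is the product of a translation and the flow of the smooth vector field
\eqref{eq:z}. Since $\partial_{z_j}=2x_j^{-\beta}\partial_{x_j}$, this field has
divergence $\beta\sum_{j\in J}w_j$. Let $\theta^h$ and $W^h$ be the analogues of
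$\theta$ and $W$ after $L$ steps. Liouville's formula and a change of variables give
\[
  \int\Phi(\theta^h)\,e^{\beta W^h}\dd z(0)\le\int\Phi .
\]

Now fix $z(0)$ and let $h\to0$. The approximate trajectory $x^h$ is an exact
solution, except at no more than $n$ times, at which particles of size at most
$Ch^\alpha$ are deleted. Continuity of the semiflow gives $x^h\to x$ uniformly on
$[0,S]$. So particle $j$ is living in $x^h$ at any given time $t<\tau_j$,
$t\le S$, once $h$ is small. If $\tau_j\le S$, then $x_j^h\to0$ uniformly on
$[\tau_j,S]$. Lemma~\ref{lem:lower}, applied to each of the at most $n+1$ exact
pieces, then shows that the time during which $j$ is living after $\tau_j$ tends
to zero. It follows that $\theta^h\to\theta$, and that $w_j^h\to w_j$ at almost
all times. Two applications of Fatou's lemma finish the proof.
\end{proof}

\begin{proposition}\label{pro:stationary}
Under the hypotheses of Theorem~\ref{thm:unique} there is a random global
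solution $x$, with a translation invariant law, such that $x(0)$ has the law of
$a$ and $\bbE R_0(T)<\infty$ for all $T$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $T$ and on the law of $a$.

\emph{Step 1: Finite systems.}
Consider the system with data $(a_1,\dots,a_n)$, and take $S=T+1$. Let
$\gamma_j^\pm(\theta)$ be the minimum of $1$ and the numbers
$|k-j|^4|\theta_k-\theta_j|$ with $1\le k\le n$ and $\pm(k-j)>0$. If $\tau_j<T$,
then $\gamma_j\ge\gamma_j^+\gamma_j^-$, because for each $k$ either
$\theta_k=\tau_k$ or $|\tau_k-\tau_j|\ge1$. Put
\[
  \Phi_\pm=\prod_{j=1}^n(\gamma_j^\pm)^{-1/2}(1+\theta_j)^{-2},\qquad
  \Phi=(\Phi_+\Phi_-)^{1/2}.
\]
We have
$(\gamma_j^\pm)^{-1/2}\le1+\sum_{\pm(k-j)>0}|k-j|^{-2}|\theta_k-\theta_j|^{-1/2}$.
So the integral of the $j$th factor over $\theta_j$ is bounded, uniformly in the
other variables. We integrate $\Phi_+$ in the order $\theta_1,\dots,\theta_n$ and
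$\Phi_-$ in the opposite order. This gives $\int\Phi_\pm\le C^n$, and hence
$\int\Phi\le C^n$.

The density of $z(0)$ is $q_n=p_n\prod_j2a_j^{-\beta}$. By
Lemma~\ref{lem:volume}, the random variable $Y=\Phi(\theta)e^{\beta W}/q_n$
satisfies $\bbE Y\le C^n$, so $\bbE\ln^+Y\le Cn$ by Jensen's inequality. By the
definition of $Y$,
\[
  \beta W+\frac14\sum_j\ln\frac1{\gamma_j^+\gamma_j^-}
  \le\ln^+Y+\ln^+p_n+\sum_j\Big(\ln2+\beta\ln^+\frac1{a_j}+2\ln(1+\theta_j)\Big).
\]
The elementary inequality $\frac12p\ln(1/s)\le p\ln^+p+s^{-1/2}$ and
\eqref{eq:entropy} show that $\bbE\ln^+(1/a_0)<\infty$. Also
$\ln(1+\theta_j)\le C+Cx_j(S)$ and $\sum_jx_j(S)\le\sum_ja_j$. Taking
expectations, we obtain
\begin{equation}\label{eq:finiteR}
  \bbE\sum_{j=1}^nR_j(T)\le Cn .
\end{equation}

\emph{Step 2: The limit.}
Let $U$ be uniformly distributed in $(0,1)$ and independent of $a$. Let $x^n$ be
the solution with data $a_j\chi_{\{1\le j+\lceil nU\rceil\le n\}}$. By
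stationarity and \eqref{eq:finiteR}, it satisfies $\bbE R_0(T)\le C$. Its law
differs from that of its translate by at most $2/n$ in total variation.

Almost surely $x^n(0)\to a$ coordinatewise, so by Theorem~\ref{thm:existence} the
sequence $(x^n)$ is almost surely relatively compact in $C([0,\infty))^\bbZ$. For
each coordinate and each bounded time interval, the moduli of continuity thus tend
to zero uniformly in $n$, almost surely. Hence the laws of the $x^n$ are tight. A
subsequence converges in law to some $x$ whose law is translation invariant, and
$x(0)$ has the law of $a$.

By Skorokhod's representation we may assume that this convergence is almost sure.
Theorem~\ref{thm:existence} then shows that $x$ is a solution and that the
vanishing times converge. In particular $w_0^n\to w_0$ at almost all times, and
$R_0(T)$ for $x$ is at most the lower limit of $R_0(T)$ for $x^n$. Fatou's lemma
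gives $\bbE R_0(T)\le C$.
\end{proof}

\subsection{Stability of a block}

Fix $K>2$ with $(K-2)^{\alpha-1}\le\frac14$; then $K>6$.

\begin{lemma}\label{lem:isolated}
Suppose that at time $t$ both neighbors $k$ of a living particle $j$ satisfy
$z_k(t)\ge Kz_j(t)$. Then $-1\le\dot z_j\le-\frac34$ from time $t$ on. In
particular $\tau_j\le t+\frac43z_j(t)$.
\end{lemma}

\begin{proof}
Let $h=z_j(t)$. Up to time $t+2h$ the neighbors have $z_k\ge(K-2)h$. As long as
$z_j\le h$, equation \eqref{eq:z} therefore gives
$\dot z_j\le-1+(K-2)^{\alpha-1}\le-\frac34$. So $z_j$ decreases and reaches zero
by time $t+\frac43h$. After that $\dot z_j=-1$.
\end{proof}

Let $x$ and $y$ be global solutions with the same positive data, and let
$I=\{l,\dots,l'\}$ have $m$ sites. The symbols $z_j,w_j,\tau_j$ refer to $x$, and
we write $z_j^y,u_j^y$ for the quantities that belong to $y$. We assume that
\begin{equation}\label{eq:ends}
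  z_j(0)\ge2\qquad\text{for }j\in\{l-1,l,l+1,l'-1,l',l'+1\},
\end{equation}
so that these particles have $z_j,z_j^y\ge1$ on $[0,1]$. The differences of the
inputs and of the outputs of $I$ are measured by
\[
  \varphi=|u^y_{l-1}-u_{l-1}|+|u^y_{l'+1}-u_{l'+1}|,\qquad
  \psi=\max\{|u_l^y-u_l|,|u_{l'}^y-u_{l'}|\}.
\]
For $j\in I$ with $\tau_j<\infty$, let $g_j$ be the minimum of $1$ and the numbers
$|\tau_k-\tau_j|$, $k\in I\setminus\{j\}$. It is important that the next estimate
does not assume $\varphi$ to be small, and that its constants do not depend on $m$.

\begin{proposition}\label{pro:stability}
Suppose that all $g_j$ are positive. There is a function
$\mu\colon[0,1]\to(0,1]$, depending only on $x$ and $I$, such that
\begin{equation}\label{eq:mu}
  \int_0^1\frac{\dd t}{\mu}\le C\Big(m+\sum_{j\in I}\int_0^1w_j\dd t
  +\sum_{j\in I,\ \tau_j<2}\ln\frac1{g_j}\Big)
\end{equation}
and, for $0\le t\le1$,
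\begin{equation}\label{eq:stability}
  \psi(t)\le C\int_0^t\exp\Big(C\int_s^t\frac1\mu\Big)\,
  \mu(s)^{-\alpha}\varphi(s)\dd s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Windows.}
We define disjoint time intervals, called windows, one after the other. The next
window opens at the first time $t_1\le1$, not earlier than the end of the previous
window, at which some living particle $j\in I$ satisfies
\begin{equation}\label{eq:open}
  2Kz_j\le1\qquad\text{and}\qquad
  2Kz_j\le z_k\ \text{ for all other living }k\in I.
\end{equation}
The window is $[t_1,t_1+2h)$, where $h=z_j(t_1)$. By \eqref{eq:ends}, the
neighbors of $j$ lie in $\{l+1,\dots,l'-1\}$. By Lemma~\ref{lem:isolated},
particle $j$ vanishes within the window, while the other living particles of $I$
keep $z_k\ge h$ up to its end. So there are at most $m$ windows. The finite
vanishing times in $I$ are distinct, so \eqref{eq:open} holds shortly before each
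of them. Hence all those in $[0,1]$ lie in windows.

Put $\mu=h$ in a window. Outside the windows, let $\mu$ be the minimum of $1$ and
the $z_k$ of the living particles of $I$. Then $\dot\mu\ge-1$ apart from finitely
many upward jumps, and so
\begin{equation}\label{eq:muratio}
  \frac{\mu(s)}{\mu(t)}\le\exp\int_s^t\frac1\mu\qquad\text{for }s\le t .
\end{equation}

\emph{Step 2: Proof of \eqref{eq:mu}.}
Each window contributes at most $2$ to the integral. Let $t$ be outside the
windows, with $\mu(t)\le1/(2K)$. Since \eqref{eq:open} fails, two living particles
of $I$ have $z_j\le2K\mu$. If one of them violates the hypothesis of
Lemma~\ref{lem:isolated}, then $w_j\ge c/z_j\ge c/\mu$ for this particle.
Otherwise both vanish within the time $C\mu$. Outside the windows we thus have
\[
  \frac1{\mu(t)}\le C+C\sum_{j\in I}w_j(t)+\frac{C}{\tau''(t)-t},
\]
where $\tau''(t)\le\infty$ is the second vanishing time in $I$ after $t$. Consider
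the times $t\le1$ at which $j$ is the next particle to vanish. For these,
$\tau''(t)-t\ge\tau_j-t+g_j$. So the integral of $1/(\tau''(t)-t)$ over them is at
most $\ln(1+1/g_j)$, and it is at most $1$ if $\tau_j\ge2$. This proves
\eqref{eq:mu}.

\emph{Step 3: Small differences.}
Let $D=(y_k-x_k)_{k\in I}$. Consider a time that is outside the windows or is the
opening time of one. We call it \emph{good} if $x$ and $y$ have the same living
particles in $I$ and $\|D\|\le c_0\mu^\alpha$. Here $c_0=c_0(\beta)$ is so small
that then $\frac45\le z_k^y/z_k\le\frac54$ for all living $k\in I$. On an interval
of good times,
\begin{equation}\label{eq:outside}
  \ddt\|D\|\le\frac C\mu\|D\|+\varphi .
\end{equation}

Now let a window open at a good time $t_1$. Let $j$ be its vanishing particle, and
let $k<k'$ be the neighbors of $j$. Lemma~\ref{lem:isolated} also applies to $y$.
So $y_j$ vanishes by time $t_1+\frac53h$, and the other living particles of $y$ in
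$I$ keep $z^y\ge h$ in the window. Put $\hat x_i=x_i+\frac12x_j$ for $i=k,k'$, and
$\hat x_i=x_i$ for the other $i\in I\setminus\{j\}$. Define $\hat y$ in the same
way and set $\hat D=\hat y-\hat x$. We claim that
\begin{equation}\label{eq:window}
  \|\hat D(t)\|\le C_1\Big(\|D(t_1)\|+\int_{t_1}^t\varphi\Big)
  \qquad\text{for }t_1\le t\le t_1+2h,
\end{equation}
with $C_1=C_1(\beta)\ge1$.

The claim is invariant under scaling, so we may take $h=1$. Then the $u_i$ of the
living particles $i\in I\setminus\{j\}$ are bounded Lipschitz functions of $x_i$.
With $\chi=\chi_{\{x_j>0\}}$ we have
\begin{equation}\label{eq:hat}
  \ddt\hat x_k=u_{\sigma_-(k)}-2u_k+u_{k'}+\tfrac12\chi\,(u_k-u_{k'}),
\end{equation}
and similarly for $k'$ and for $y$. The singular term $u_j$ has cancelled.

Let $\zeta=z_j^y-z_j$. For $0<q<1$ and real $A,B$ with $B\ne0$, one has
$|A_+^q-B_+^q|\le|A-B|\,|B|^{q-1}$. Since $|z_j(t)|\ge\frac34|t-\tau_j|$, it
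follows that
\[
  |y_j-x_j|+|y_j^\beta-x_j^\beta|\le CH|\zeta|,\qquad
  H(t)=1+|t-\tau_j|^{\alpha-1}+|t-\tau_j|^{-\alpha}.
\]
The integral of $H$ over the window is at most $C$. Let $G(t)$ be the supremum of
$|\zeta|+\|\hat D\|$ over $[t_1,t]$. Then $\|D\|\le CHG$, and \eqref{eq:z} gives
\[
  \sup_{[t_1,t]}|\zeta|\le C\|D(t_1)\|+C\int_{t_1}^tHG .
\]
When $j$ vanishes in the first of the two solutions, its $z$-value in the other
one is $|\zeta|$, and this value decreases with speed at least $\frac34$. Hence
$\int_{t_1}^t|\chi^y-\chi|\le\frac43\sup_{[t_1,t]}|\zeta|$. From \eqref{eq:hat} and
\eqref{eq:main} we now get
\[
  \|\hat D(t)\|\le C\|D(t_1)\|+\int_{t_1}^t\varphi+C\int_{t_1}^tHG
  +C\sup_{[t_1,t]}|\zeta| .
\]
The last two displays and Gronwall's inequality for $G$ prove \eqref{eq:window}.

\emph{Step 4: Proof of \eqref{eq:stability}.}
Choose $C_2$ larger than the constant in \eqref{eq:outside} and such that
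$e^{2C_2}\ge C_1$. Put
\[
  \Psi(t)=\int_0^t\exp\Big(C_2\int_s^t\frac1\mu\Big)\varphi(s)\dd s .
\]
Fix $t\le1$, and suppose first that $C_1\Psi<c_0\mu^\alpha$ on $[0,t]$. We show that
all times up to $t$ that are outside the windows, or open one, are good and satisfy
$\|D\|\le C_1\Psi$. This holds at time $0$. Between windows it is preserved, by
\eqref{eq:outside} and continuity. If it holds at the opening time $t_1$ of a
window, then at the end $t_2$ of the window the living particles agree again, and
\eqref{eq:window} gives
\[
  \|D(t_2)\|=\|\hat D(t_2)\|
  \le C_1\Big(C_1\Psi(t_1)+\int_{t_1}^{t_2}\varphi\Big)\le C_1\Psi(t_2).
\]
Inside a window, \eqref{eq:window} gives $\|\hat D\|\le C_1^2\Psi$, and $\hat D$
coincides with $D$ at the sites $l$ and $l'$. So $\psi(t)\le C\Psi(t)$, which
implies \eqref{eq:stability}.

In the remaining case, $C_1\Psi(s)\ge c_0\mu(s)^\alpha$ for some $s\le t$. By
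\eqref{eq:ends} we always have $\psi\le C$. Hence
$\psi(t)\le C\mu(s)^{-\alpha}\Psi(s)$, and \eqref{eq:stability} follows from
\eqref{eq:muratio}.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:unique}}

Let $x$ be the random solution from Proposition~\ref{pro:stationary}. We show that
almost surely no other global solution has the data $x(0)$. This suffices: the law
of $x$ is then carried by a $\sigma$-compact set of solutions with this property,
and the image of this set under $x\mapsto x(0)$ is a Borel set of full measure for
the law of $a$.

\emph{Step 1: Almost sure properties.}
By Birkhoff's ergodic theorem, almost surely
\begin{equation}\label{eq:Rsum}
  \sum_{|j|\le n}R_j(T)=O(n)\qquad\text{for every }T.
\end{equation}
In particular the finite vanishing times are pairwise distinct.

For rational $0\le s_1<s_2$ and $d>0$, let $B(s_1,s_2,d)$ be the set of those $j$
for which the four particles $\sigma_-(j)$, $j$, $\sigma_+(j)$,
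$\sigma_+(\sigma_+(j))$, determined at time $s_1$, have size at least $d$
throughout $[s_1,s_2]$. This is a stationary random subset of $\bbZ$. We apply the
ergodic theorem to each of these countably many sets. Almost surely, if such a set
is not empty, then it has positive density on both half-lines, and the density of
the sites lying in gaps longer than $L$ tends to zero as $L\to\infty$. Enumerate
the set as $\dots<c_0\le0<c_1<\dots$ and put $m_i=c_{i+1}-c_i$. Then
\begin{equation}\label{eq:gaps}
  \sum_{|i|\le M}m_i=O(M),\qquad\sum_{|i|\le M}m_i\ln m_i=o(M\ln M).
\end{equation}
For the second estimate, split the sum at $m_i=L$, use $m_i=O(M)$ in the
logarithm for the long gaps, and let $L\to\infty$ after $M\to\infty$. We fix a
realization with all these properties whose data satisfy Assumption~\ref{ass}.

\emph{Step 2: Division into blocks.}
Let $y$ be a global solution that agrees with $x$ on $[0,s]$ for some $s\ge0$. It
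is enough to show that the two agree a little longer. By Lemma~\ref{lem:limsup},
infinitely many particles are living at time $s$, and at most one particle vanishes
at this time. So there are four consecutive living particles between which no
particle vanishes at time $s$. Hence $B(s_1,s_2,d)$ is not empty for some rational
$s_1\le s<s_2$ and $d>0$. Let $c_i,m_i$ belong to this set.

We move $s$ to the origin of time, delete the empty sites, and rescale so that the
size $d$ corresponds to $z=2$. The blocks $I_i$ formed by the living particles in
$(c_i,c_{i+1}]$ then satisfy \eqref{eq:ends}. Let $\mu_i,\varphi_i,\psi_i$ be the
corresponding functions from Proposition~\ref{pro:stability}, and put
\[
  v=\max_{|i|\le M}\frac1{\mu_i},\qquad V=\int_0^1v\dd t .
\]
Integrals of $w_j$ are invariant under scaling. For $j\in I_i$ we have
$g_j\ge c\,m_i^{-4}\gamma_j$, where $\gamma_j$ refers to the original solution and
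$c$ depends on $d$. Therefore \eqref{eq:mu}, \eqref{eq:Rsum} and \eqref{eq:gaps}
give $V=o(M\ln M)$.

\emph{Step 3: Iteration.}
The inputs of a block are outputs of the adjacent blocks, so
$\varphi_i\le\psi_{i-1}+\psi_{i+1}$. With the constant $C$ from
\eqref{eq:stability}, set
\[
  G_k(t)=\exp\Big(-C\int_0^tv\Big)\max_{|i|\le k}\psi_i(t).
\]
Then $G_k(t)\le2C\int_0^tv^\alpha G_{k+1}$ for $k<M$, and $G_M$ is bounded by a
constant. We iterate this inequality and use $\int_0^1v^\alpha\le V^\alpha$. For
fixed $k$ and $t\le1$ we obtain
\[
  \max_{|i|\le k}\psi_i(t)\le Ce^{CV}\frac{(CV^\alpha)^{M-k}}{(M-k)!}
  \le\exp\big(-(1-\alpha-o(1))M\ln M\big).
\]
Letting $M\to\infty$, we find that all $\psi_i$ vanish on $[0,1]$. So each block
has the same inputs in $x$ and in $y$. The argument of Lemma~\ref{lem:easyunique},
applied to the finitely many particles of a block, now gives $x=y$ on $[0,1]$. \qed

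\begin{thebibliography}{HNV16}

\bibitem[Eic19]{Eich}
C.~Eichenberg.
\newblock Special solutions to a nonlinear coarsening model with local
interactions.
\newblock \emph{J. Nonlinear Sci.} 29, 2019. arXiv:1803.02210.

\bibitem[HNV16]{HNV}
M.~Helmers, B.~Niethammer and J.~J.~L.~Vel\'azquez.
\newblock Mathematical analysis of a coarsening model with local interactions.
\newblock \emph{J. Nonlinear Sci.} 26, 2016. Results are numbered as in
arXiv:1509.04917.

\bibitem[Lan75]{Lanford}
O.~E.~Lanford~III.
\newblock Time evolution of large classical systems.
\newblock In \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in
Physics 38, pages 1--111. Springer, 1975.

\bibitem[LLL77]{LLL}
O.~E.~Lanford~III, J.~L.~Lebowitz and E.~H.~Lieb.
\newblock Time evolution of infinite anharmonic systems.
\newblock \emph{J. Stat. Phys.} 16:453--461, 1977.

\bibitem[LP15]{LP}
E.~A.~Lazar and R.~Pemantle.
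\newblock Coarsening in one dimension: invariant and asymptotic states.
\newblock arXiv:1505.07893, 2015.

\end{thebibliography}

\end{document}
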